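\documentclass[a4paper,oneside,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\AF}{\mathcal{AF}_N}
\newcommand{\OF}{\mathcal{OF}_N}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
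\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\def\<{\langle}
\def\>{\rangle}

\title{On the orbits of abelian groups in the free factor graph for $\Aut(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an automorphism of $F_N$, $N\ge2$, has quasi-isometrically embedded orbits in the free factor graph for $\Aut(F_N)$ if and only if none of its positive powers preserves a nontrivial proper free factor. A finitely generated abelian subgroup has quasi-isometrically embedded orbits if and only if each of its elements of infinite order does, and its rank is then at most $2$. This answers two questions of Bestvina, Bridson and Wade, and extends their construction of quasi-flats from pseudo-Anosov maps to partial pseudo-Anosov maps.
\end{abstract}

\section{Introduction}

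The \emph{free factor graph} $\AF$ has a vertex for each nontrivial proper free factor of the free group $F_N$, and two factors are adjacent when one contains the other. (For $N=2$ one instead joins $\<u\>$ to $\<v\>$ when $\{u,v\}$ is a basis.) It is the $1$-skeleton of a complex due to Hatcher and Vogtmann \cite{HV}, and $\Aut(F_N)$ acts on it by isometries. Passing to conjugacy classes of factors gives the graph $\OF$. Bestvina and Feighn \cite{BF} showed that $\OF$ is hyperbolic and that its loxodromic isometries are the fully irreducible outer automorphisms.

The geometry of $\AF$ is different. Call an element $b\in F_N$ \emph{filling} if it lies in no proper free factor, and write $\ad_b$ for conjugation by $b$. We say that a group has \emph{undistorted orbits} if its orbit maps are quasi-isometric embeddings.

\begin{thmA}[Bestvina--Bridson--Wade \cite{BBW}]\label{t:bbw}
If $b$ is filling, then $\<\ad_b\>$ has undistorted orbits in $\AF$. If $b$ is the boundary word of a compact surface with one boundary component and $\phi$ is induced by a pseudo-Anosov mapping class of that surface, then $\<\phi,\ad_b\>\cong\Z^2$ has undistorted orbits in $\AF$.
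\end{thmA}

To our knowledge, these groups and the lifts of fully irreducible elements were the only examples known. Questions 1 and 2 of \cite{BBW} ask for all cyclic, and all abelian, subgroups with undistorted orbits. We answer both.

Say that $\phi\in\Aut(F_N)$ is \emph{filling} if there is no nontrivial proper free factor $A$ with $\phi^k(A)=A$ for some $k\ge1$. The condition concerns subgroups and not their conjugacy classes. For example, $\ad_b$ is filling exactly when $b$ is. An automorphism that is not filling has a finite orbit in $\AF$, and this turns out to be the only obstruction.

\begin{thmA}\label{t:cyclic}
Let $N\ge2$. Every filling automorphism of $F_N$ has undistorted orbits in $\AF$. Thus each cyclic subgroup of $\Aut(F_N)$ has either a finite orbit or undistorted orbits.
\end{thmA}

\begin{thmA}\label{t:abelian}
Let $N\ge 2$. A finitely generated abelian subgroup $\Lambda<\Aut(F_N)$ has undistorted orbits in $\AF$ if and only if all its elements of infinite order are filling. In that case $\Lambda$ has rank at most $2$. If the rank is $2$, then a subgroup of finite index in $\Lambda$ fixes a filling element of $F_N$.
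\end{thmA}

\begin{corA}\label{c:rank}
Each orbit in $\AF$ of a finitely generated abelian subgroup of $\Aut(F_N)$ is quasi-isometric to a point, a line or a plane. In particular, no subgroup isomorphic to $\Z^3$ has undistorted orbits.
\end{corA}

The next corollary contains the second part of Theorem~\ref{t:bbw} as the case $\Sigma_0=\Sigma$. For $\Sigma_0\neq\Sigma$ it settles a case singled out in \cite[Section~5]{BBW}. The resulting quasi-flats project to finite subsets of $\OF$, so the geometry of $\OF$ does not detect either of their directions.

\begin{corA}\label{c:partial}
Let $\Sigma$ be a compact surface with one boundary component, take the basepoint of $\pi_1\Sigma=F_N$ on the boundary, and let $b$ be the boundary word. Let $\Sigma_0\subset\Sigma$ be a connected essential subsurface containing $\partial\Sigma$. If $\phi$ is induced by a diffeomorphism that fixes $\partial\Sigma$ pointwise, preserves $\Sigma_0$ and is pseudo-Anosov on $\Sigma_0$, then $\<\phi,\ad_b\>\cong\Z^2$ has undistorted orbits in $\AF$.
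\end{corA}

Theorem~\ref{t:cyclic} may be compared with Handel and Mosher's classification of the isometries of the free splitting graph \cite{HM19}. In that graph an element can have bounded orbits without having a finite one. Quasi-flats in related disc and sphere graphs were found by Hamenst\"adt \cite{Ham}.

To prove Theorem~\ref{t:cyclic} we construct a height function on $\partial F_N$ that is shifted by $\phi$ and is nearly constant on the boundary of each proper free factor. The projection to the axis of $b$ in \cite{BBW} is such a function for $\ad_b$, and the scheme goes back to the nesting argument for pseudo-Anosov maps in \cite{BFu}. The work lies in showing that a line from a repelling to an attracting fixed point of $\phi$ cannot be approximated by lines in proper free factors.

Section~\ref{s:lines} gives a criterion for this. An approximation would produce an $\R$-tree for a suitably minimal $\phi$-periodic subgroup. We show that lengths in every such tree grow under both forward and backward iteration, which a compactness argument rules out. The idea of playing the two directions of iteration against each other is taken from Levitt and Lustig's proof of north--south dynamics \cite{LL03}. Sections~\ref{s:trees} and~\ref{s:orbits} verify the criterion and prove Theorem~\ref{t:cyclic}. Section~\ref{s:flats} treats abelian groups, and Section~\ref{s:problems} lists some problems that remain open.

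\section{Background}\label{s:background}

We write $F=F_N$ and fix a Cayley tree $C$ of $F$. The trivial group counts as cyclic. An automorphism and its extension to $\partial F$ are denoted by the same letter, so $\ad_g$ acts on $\partial F$ as $g$ does.

\subsection{Lines and subgroups}

A \emph{line} is a pair of distinct points of $\partial F$, which we identify with a geodesic in any free simplicial $F$-tree. It is \emph{rational} if it is the axis of an element of $F$, and \emph{irrational} otherwise. A nontrivial finitely generated subgroup $P$ has a minimal subtree $C_P\subset C$, and it \emph{carries} the lines with both ends in $\partial P$. Recall that $\partial(P\cap P')=\partial P\cap\partial P'$. Let
\[
\cP=\text{the closure of the set of lines carried by proper free factors.}
\]
This set is invariant under $\Aut(F)$, and in particular under $F$.

A subgroup is \emph{$\theta$-periodic} if a positive power of $\theta$ preserves it. Each nontrivial subgroup lies in a smallest free factor, and each point of $\partial F$ lies in the boundary of a smallest free factor. So if $\theta$ is filling, then no proper free factor contains a nontrivial $\theta$-periodic subgroup or has a fixed point of $\theta$ in its boundary.

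We use two results on boundary dynamics. Here $\theta\in\Aut(F)$ is arbitrary, and a fixed point is \emph{attracting} if the forward orbits of all nearby points converge to it.
\begin{enumerate}[(D1)]
\item There is $q\geq1$ such that $\theta^{qn}(X)$ converges as $n\to\infty$ for every $X\in\partial F$ \cite[Theorem~I]{LL08}.
\item A fixed point of $\theta$ outside $\partial\Fix(\theta)$ is attracting for $\theta$ or for $\theta^{-1}$ \cite{GJLL}; see \cite[Theorem~1.1]{LL08}.
\end{enumerate}

\subsection{Actions on trees}

Let $K$ be free of finite rank $r\ge2$, acting isometrically on an $\R$-tree $T$. For a basis $B$ of $K$ and $o\in T$, put
\[
D_B(o)=\sum_{s\in B}d(o,so).
\]
Very small trees are always minimal and nontrivial; their arc stabilisers are cyclic. We need the following facts.
\begin{enumerate}[(T1)]
\item If the translation length function of $T$ is nonzero and is a pointwise limit of those of free simplicial trees, then the minimal subtree of $T$ is very small \cite{CL,CM}.
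\item If $T$ is minimal with cyclic arc stabilisers, then point stabilisers have rank at most $r$. If arc stabilisers are trivial, then point stabilisers have rank less than $r$, and each has finitely many orbits of directions at its fixed point \cite[Section~III]{GL}.
\item A very small tree without dense orbits has an equivariant Lipschitz collapse onto a nontrivial minimal simplicial tree with cyclic edge stabilisers \cite{Lev}. A very small tree with dense orbits has trivial arc stabilisers and satisfies $\inf_{B,o}D_B(o)=0$ \cite{LL03}.
\item The orbit map $g\mapsto go$ sends each geodesic segment in the Cayley tree of $(K,B)$ into the $D_B(o)$-neighbourhood of the segment joining the images of its endpoints \cite{GJLL}; see \cite[Section~1.d]{LL08}.
\item Suppose that $T$ is simplicial, minimal and nontrivial, with cyclic edge stabilisers. Then each edge stabiliser lies in a proper free factor; see \cite[Lemma~6.11]{Hor17}. If a geodesic ray in $K$ has bounded image in $T$, then its endpoint lies in the boundary of a vertex stabiliser \cite[Proposition~1.3]{Bow}.
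\end{enumerate}

Now let $T$ be a very small $F$-tree with dense orbits. Let $\overline T$ be its completion and $\widehat T=\overline T\cup\partial T$. The \emph{directions} at $x$ are the components of $\widehat T\smallsetminus\{x\}$, and the directions generate the \emph{observers' topology} on $\widehat T$. There is an equivariant surjection
\[
Q\colon\partial F\to\widehat T,
\]
continuous for this topology, under which each point of $\partial T$ has exactly one preimage \cite{LL03}, \cite[Proposition~2.3]{CHL}. By compactness, if $Q(X_n)\to Q(X)\in\partial T$ then $X_n\to X$.

A homothety $H$ of $T$ \emph{represents} $\theta$ if $H(gx)=\theta(g)H(x)$ for all $g$ and $x$. It is determined by $\theta$, and $Q\circ\theta=H\circ Q$. If its ratio exceeds $1$, then $H$ has a unique fixed point $p\in\overline T$, which we call the \emph{centre}. The group $\Stab(p)$ is $\theta$-invariant and contains $\Fix(\theta)$. If $p\notin T$, then $\Stab(p)$ is trivial and there is only one direction at $p$. Each $H$-invariant direction $d$ at $p$ contains a unique $H$-invariant ray issuing from $p$, its \emph{eigenray}, and the forward orbit of every point of $d$ converges to the end of this ray. See \cite[Sections~1.c and~1.d]{LL08}.

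\section{Lines that free factors do not approximate}\label{s:lines}

The aim of this section is Theorem~\ref{t:criterion}, which shows that certain invariant lines are not in $\cP$.

\subsection{Unfolding}

The first lemma takes over the role of Whitehead's cut-vertex lemma in \cite{BBW}. It is an application of Stallings' folds \cite{Sta}.

\begin{lemma}\label{l:unfold}
Suppose that $\ell\in\cP$ is not carried by a proper free factor. For every $R\ge N$ there are a free minimal simplicial $F$-tree $C'$ and an equivariant map $\pi\colon C'\to C$, taking edges to edges, such that:
\begin{enumerate}
\item $\pi$ is injective on the realisation of $\ell$ in $C'$;
\item if $K$ is finitely generated and lies in no proper free factor, then its minimal subtree $C'_K$ has at least $R$ $K$-orbits of edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider finite connected graphs $\Gamma$ without vertices of valence one, equipped with a homotopy equivalence to the rose $C/F$ that takes edges to edges. Call a line \emph{straight} in $\Gamma$ if the lifted map $\widetilde\Gamma\to C$ is injective on it. This is a closed condition on lines.

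Let $\ell_j\to\ell$, with $\ell_j$ carried by a proper free factor $A_j$. Attach subdivided loops to $C_{A_j}/A_j$, one for each element in a basis of a complementary factor. This gives a graph $\Gamma_j$ as above in which $\ell_j$ is straight. The number of edges of $\Gamma_j$ tends to infinity. Otherwise, along a subsequence, the $A_j$ would fall into finitely many conjugacy classes and the trees $C_{A_j}$ would share an edge of $\ell$. There would then be only finitely many $A_j$, and one of them would carry $\ell$.

Fold $\Gamma_j$ onto the rose one pair of edges at a time. A fold at a vertex of valence two creates a single dangling edge, which we delete. Each step lowers the number of edges by one or two, and $\ell_j$ stays straight. So for large $j$, the line $\ell_j$ is straight in a graph with $R$ or $R+1$ edges. There are finitely many such graphs, so $\ell$ is straight in one of them, say $\Gamma$. Put $C'=\widetilde\Gamma$. The map $C'_K/K\to\Gamma$ is onto, because a proper connected subgraph of $\Gamma$ carries a proper free factor.
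\end{proof}

The following consequence is also contained in \cite[Section~3]{BBW}.

\begin{corollary}\label{c:b}
If $b$ is filling, then no line of $\cP$ has $b^{\infty}$ as an endpoint.
\end{corollary}

\begin{proof}
Otherwise, translating by negative powers of $b$ and passing to the limit shows that the axis of $b$ is in $\cP$. Apply Lemma~\ref{l:unfold} to this axis, with $K=\<b\>$. The translation length of $b$ in $C'$ is at least $R$ by (2), and equals its translation length in $C$ by (1). This is impossible for large $R$.
\end{proof}

\subsection{Two lemmas on subgroups}

For $V\le F$, let $s(V)\le N$ be the least integer such that every finitely generated subgroup of $V$ lies in a subgroup of $F$ of rank at most $s(V)$. It is unchanged by applying automorphisms to $V$.

\begin{lemma}\label{l:envelope}
The set of subgroups of rank $s(V)$ that contain $V$ is finite and nonempty. If $\theta(V)\subset V$, then $\theta$ permutes this set.
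\end{lemma}

\begin{proof}
Write $V$ as an increasing union of finitely generated subgroups $V_m$. For large $m$, the least rank of a subgroup containing $V_m$ is $s(V)$. Let $\mathcal A_m$ be the set of subgroups of this rank containing $V_m$. No proper free factor of a member of $\mathcal A_m$ contains $V_m$, and Takahasi's theorem \cite{Tak} says that only finitely many subgroups containing $V_m$ have this property. The $\mathcal A_m$ are therefore finite, nonempty and decreasing, and the set in question is their intersection. If $\theta(V)\subset V$, then $\theta^{-1}$ maps this finite set injectively to itself.
\end{proof}

A subgroup $P\le K$ is \emph{cyclonormal in $K$} if $P\cap gPg^{-1}$ is cyclic for all $g\in K\smallsetminus P$. We omit $K$ when $K=F$. The relation is transitive, and free factors are cyclonormal.

\begin{lemma}\label{l:cyclonormal}
Let $P$ be nontrivial, finitely generated and cyclonormal, and let $\mu$ be an irrational line. There is a finite segment $\sigma$ of $\mu$ such that $\sigma\subset gC_P$ for at most one coset $gP$.
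\end{lemma}

\begin{proof}
A given edge of $\mu$ lies in $gC_P$ for only finitely many cosets $gP$. So if $\sigma$ is large enough, then $\sigma\subset gC_P$ implies $\mu\subset gC_P$. If this held for two cosets, then the cyclic intersection of the corresponding conjugates of $P$ would carry $\mu$, and $\mu$ would be rational.
\end{proof}

\subsection{The criterion}

Given $\theta\in\Aut(F)$, $u\in F$ and $q\ge1$, define
\begin{equation}\label{e:un}
\psi=\ad_u^{-1}\theta^q,\qquad u_0=1,\qquad u_{n+1}=\theta^{qn}(u)\,u_n .
\end{equation}
By induction, $\theta^{qn}=\ad_{u_n}\psi^n$. In particular, if $\theta$ fixes both ends of a line $\ell$, then $\psi^n(\ell)=u_n^{-1}\ell$.

\begin{definition}
Suppose that $\theta$ fixes both ends of $\ell$. An end $\xi$ of $\ell$ is \emph{self-similar for $\theta$} if there are $u$ and $q$ such that $u_n\to\xi$ and the lines $u_n^{-1}\ell$ converge to an irrational line $\mu$.
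\end{definition}

Replacing $(u,q)$ by $(u_k,kq)$ replaces $(u_n)$ by $(u_{kn})$. Self-similarity therefore passes to positive powers of $\theta$, and we can arrange that $q=1$ by taking a power.

\begin{lemma}\label{l:W}
Let $\xi$ be self-similar for $\theta$, with $q=1$, and let $W=\<\theta^n(u):n\ge0\>$. Then $W$ is not cyclic. If $P$ is finitely generated and cyclonormal and $\xi\in\partial P$, then $\theta^n(W)\subset P$ for all large $n$.
\end{lemma}

\begin{proof}
The $u_n$ lie in $W$. If $W=\<c\>$, then $\xi=c^{\pm\infty}$ and $u_n^{-1}\ell$ converges to the axis of $c$, which is rational.

Take $\sigma\subset\mu$ as in Lemma~\ref{l:cyclonormal}. For large $n$ the segment $u_n\sigma$ lies in $\ell$. Since $u_n\to\xi$, it eventually lies in a subray of $\ell$ contained in $C_P$. Thus $\sigma\subset u_n^{-1}C_P$, and the coset $u_n^{-1}P$ is eventually constant. Hence $\theta^n(u)=u_{n+1}u_n^{-1}\in P$ for all large $n$.
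\end{proof}

\begin{theorem}\label{t:criterion}
Let $\theta$ be filling and let $\ell=(\xi^-,\xi^+)$ be a line whose ends are fixed by $\theta$. Suppose that:
\begin{enumerate}[(i)]
\item $\xi^+$ is self-similar for $\theta$, and $\xi^-$ is self-similar for $\theta^{-1}$;
\item every non-cyclic, finitely generated, cyclonormal, $\theta$-periodic subgroup carries $\ell$.
\end{enumerate}
Then $\ell\notin\cP$.
\end{theorem}

\begin{proof}
Suppose that $\ell\in\cP$. Take a power of $\theta$ so that $q=1$ at both ends. We keep the notation $u,u_n,\mu,W$ for the end $\xi^+$.

\medskip\noindent\emph{Step 1: a minimal periodic subgroup.}
Let $r\ge2$ be the least rank of a non-cyclic $\theta$-periodic subgroup. Lemma~\ref{l:envelope} gives
\begin{equation}\label{e:rank}
s(V)\ge r\quad\text{if $V$ is non-cyclic and $\theta^k(V)\subset V$ for some $k\ne0$.}
\end{equation}
Let $\mathcal K$ be the set of cyclonormal periodic subgroups of rank $r$.

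To see that $\mathcal K$ is nonempty, take a periodic subgroup $P_0$ of rank $r$. Then $s(P_0)=r$, so the subgroups of rank $r$ containing $P_0$ are periodic and finite in number. Let $P$ be a maximal one. If $g\notin P$ and $P\cap gPg^{-1}\ne1$, then $\<P,g\>$ is a proper quotient of $P*\Z$. Free groups of finite rank are Hopfian, so $\<P,g\>$ has rank at most $r$, hence exactly $r$. This contradicts maximality, so $P\in\mathcal K$.

By (ii) and Lemma~\ref{l:W}, each member of $\mathcal K$ contains $\theta^n(W)$ for large $n$. Being periodic, it contains $W$. Hence $s(W)=r$, and $\mathcal K$ is finite by Lemma~\ref{l:envelope}. Choose $K\in\mathcal K$ minimal under inclusion. Then:
\begin{equation}\label{e:min}
\text{if $P\le K$ is cyclonormal in $K$, has rank $\le r$, and $\xi^+\in\partial P$, then $P=K$.}
\end{equation}
Indeed, such a $P$ is cyclonormal in $F$, so it contains some $\theta^n(W)$. As $s(\theta^n(W))=r$, the group $P$ has rank $r$, and it is periodic by Lemma~\ref{l:envelope}. So $P\in\mathcal K$.

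Pass to a further power so that $\theta(K)=K$, adjusting $u$, $u_n$ and $W$ accordingly. The group $K$ carries $\ell$. As above it contains $W$, and it contains the corresponding subgroup for $\theta^{-1}$ and $\xi^-$. It therefore carries $\mu$ and the corresponding line for $\xi^-$.

\medskip\noindent\emph{Step 2: a class of $K$-trees.}
Fix a basis $B_0$ of $K$. Let $\cX$ be the class of pointed $\R$-trees $(\TT,p)$, with an isometric action of $K$ that need not be minimal, such that:
\begin{enumerate}[(X1)]
\item $K$ does not fix $p$;
\item the translation length function is a pointwise limit of those of free simplicial $K$-trees;
\item $d(xo,p)\le3D_B(o)$ whenever $o\in\TT$, $B$ is a basis of $K$, and $x\in K$ is a vertex of $\ell$ in the Cayley tree of $(K,B)$.
\end{enumerate}
This class is closed under rescaling. Since $\theta(\ell)=\ell$, it is closed under $\TT\mapsto\TT\theta^m$, where $g$ acts on $\TT\theta^m$ as $\theta^m(g)$ acts on $\TT$. If $D_{B_0}(p)$ is bounded along a sequence in $\cX$, then the ultralimit satisfies (X2) and (X3).

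We show that $\cX$ is nonempty. As $\theta$ is filling, no proper free factor of $F$ contains $K$ or carries $\ell$. Take $\pi\colon C'\to C$ from Lemma~\ref{l:unfold}, with edges of length $1$, and let $\ell'\subset C'_K$ be the realisation of $\ell$. Fix a vertex $z_0$ of $\ell$ in $C$, independent of $R$, and let $v\in\ell'$ be its preimage. The $K$-translates of the segments $[v,sv]$, $s\in B_0$, cover $C'_K$. Hence $D_{B_0}(v)\ge R$.

Let $B$ and $x$ be as in (X3), and let $o\in C'_K$. By (T4) there is $z\in\ell'$ with $d(xo,z)\le D_B(o)$. The map $\pi$ is $1$-Lipschitz and is isometric on $\ell'$, so
\[
d(z,v)=d(\pi z,z_0)\le D_B(o)+d(\pi o,z_0)+d(xz_0,z_0).
\]
The point $\pi o$ lies within $D_B(o)$ of the axis in $C$ of each element of $B$. Two of these axes have bounded intersection, so $d(\pi o,z_0)\le D_B(o)+c(B)$ for a constant $c(B)$. Altogether,
\[
d(xo,v)\le3D_B(o)+c(B)+d(xz_0,z_0),
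\]
and the last two terms do not depend on $R$ or $o$. Rescale $(C'_K,v)$ so that $D_{B_0}(v)=1$ and take an ultralimit as $R\to\infty$. The result belongs to $\cX$.

\medskip\noindent\emph{Step 3: the trees have dense orbits.}
Let $(\TT,p)\in\cX$. By (X3), a point fixed by $K$ would equal $p$. So $K$ has no fixed point, and the minimal subtree $T\subset\TT$ is very small by (T1). Suppose that its orbits are not dense, and collapse $T$ to a simplicial tree $S$ as in (T3). By (X3), the line $\ell$ has bounded image in $T$, and hence in $S$. By (T5), $\xi^+\in\partial P$ for a vertex stabiliser $P$ of $S$. This is a proper subgroup of $K$. It is cyclonormal in $K$ because edge stabilisers are cyclic, and it has rank at most $r$ by (T2). This contradicts \eqref{e:min}.

\medskip\noindent\emph{Step 4: lengths grow in both directions.}
For $(\TT,p)\in\cX$, let $L(m)$ be the value of $D_{B_0}(p)$ in $\TT\theta^m$. We claim that $L(m)\to\infty$ as $m\to\pm\infty$.

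Suppose that $L(-n_i)$ is bounded for a sequence $n_i\to\infty$. Fix $k\ge0$ and $\delta>0$. The ultralimit of the trees $(\TT\theta^{-n_i},p)$ either has its basepoint fixed by $K$ or belongs to $\cX$. In both cases it contains a point $o$ with $D_B(o)<\delta$ for some basis $B$; in the second case this follows from Step~3 and (T3). So for infinitely many $i$ there is $o_i\in\TT\theta^{-n_i}$ with $D_B(o_i)<\delta$.

Choose a vertex $x$ of $\mu$ in the Cayley tree of $(K,B)$. There is $m_0$ such that $u_mx$ is a vertex of $\ell$ for all $m\ge m_0$. By (X3), in the tree $\TT\theta^{-n_i}$ we have
\[
d(xo_i,\,u_m^{-1}p)\le3\delta\qquad(m\ge m_0).
\]
Take $i$ large and apply this with $m=n_i+k$ and $m=n_i+k+1$. It shows that
\[
\theta^{n_i+k}(u)=u_{n_i+k+1}\,u_{n_i+k}^{-1}
\]
moves $p$ by at most $6\delta$ in $\TT\theta^{-n_i}$. Equivalently, $\theta^k(u)$ moves $p$ by at most $6\delta$ in $\TT$. Since $k$ and $\delta$ were arbitrary, $W$ fixes $p$.

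Every element of $W$ is therefore elliptic in $T$, so each finitely generated subgroup of $W$ fixes a point of $T$. By Step~3, (T3) and (T2), we get $s(W)<r$. This contradicts \eqref{e:rank}. Hence $L(m)\to\infty$ as $m\to-\infty$. The same argument with $\theta^{-1}$ and $\xi^-$ applies as $m\to+\infty$.

\medskip\noindent\emph{Step 5: the contradiction.}
Take any $(\TT,p)\in\cX$. Since $L(m)\to\infty$ as $m\to+\infty$, there are $m_i\to\infty$ with $L(m)\le L(m_i)$ for $0\le m\le m_i$. Rescale $(\TT\theta^{m_i},p)$ by $1/L(m_i)$ and take an ultralimit. This is a member of $\cX$ with $L(0)=1$ and $L(-n)\le1$ for all $n\ge0$, contrary to Step~4.
\end{proof}

\section{Expanding trees}\label{s:trees}

Here we verify the hypotheses of Theorem~\ref{t:criterion} for automorphisms that stretch a suitable $\R$-tree.

\begin{definition}
A very small $F$-tree $T$ with dense orbits is \emph{expanding} for $\theta$ if $\theta$ is represented by a homothety $H$ of ratio greater than $1$, and there is a nondegenerate arc $\varepsilon\subset T$ such that:
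\begin{enumerate}[(E1)]
\item every arc of $T$ is covered by finitely many translates of $\varepsilon$;
\item if $J$ is a nondegenerate arc, then the interior of $H^q(J)$ contains a translate of $\varepsilon$ for all large $q$.
\end{enumerate}
Let $p$ be the centre of $H$. We call $T$ \emph{admissible} for $\theta$ if, in addition, either $\Stab(p)$ is generated by a filling element, or $\Stab(p)=1$ and $\theta$ is filling.
\end{definition}

An expanding tree for $\theta$ is expanding for $\ad_g\theta^k$, for all $g\in F$ and $k\ge1$. An admissible tree remains admissible for positive powers.

\begin{lemma}\label{l:expand}
Let $T$ be expanding for $\theta$ and let $J\subset T$ be a nondegenerate arc. There are $u\in F$, $q\ge1$ and an irrational line $\mu$ with the following properties, where $\psi=\ad_u^{-1}\theta^q$.
\begin{enumerate}
\item The homothety representing $\psi$ has its centre in $J$.
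\item If $J\subset[Q(X),Q(Y)]$, then the lines $\psi^n(X,Y)$ converge to $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (E2), $J$ contains an arc $J'=H^{-k}(g\varepsilon)$. Applying (E2) to $\varepsilon$, we find $q$ such that the interior of $H^q(J')$ contains a translate $uJ'$. The homothety $H_\psi=u^{-1}H^q$ then maps $J'$ to an arc containing $J'$ in its interior. After squaring $\psi$, we may assume that it preserves the orientation. So $H_\psi$ fixes an interior point of $J'$, and $\bigcup_nH_\psi^n(J')$ is a bi-infinite geodesic. Let $\mu$ be the line formed by the $Q$-preimages of its ends.

If $J\subset[Q(X),Q(Y)]$, then $H_\psi^nQ(X)$ and $H_\psi^nQ(Y)$ converge to these two ends, which gives (2). If $\mu$ were the axis of $c$, then $c$ would be hyperbolic in $T$ and fixed by $\psi$. But $\psi$ multiplies translation lengths by a factor greater than $1$.
\end{proof}

The next proof uses transverse coverings \cite{Gui}, which serve a related purpose in \cite{Gup}.

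\begin{lemma}\label{l:directions}
Let $T$ be admissible for $\theta$, and let $P$ be a non-cyclic, finitely generated, cyclonormal, $\theta$-periodic subgroup. Then $\Stab(p)\le P$, and $\partial P$ contains every fixed point $\xi$ of $\theta$ with $Q(\xi)\in\partial T$. Moreover, $\theta$ is filling.
\end{lemma}

\begin{proof}
We may assume that $\theta(P)=P$. If $P$ fixed a point of $T$, that point would be unique, hence equal to $p$, and $P$ would be cyclic. So $P$ has a nondegenerate minimal subtree $T_P$, the union of the axes of its hyperbolic elements. This subtree is $H$-invariant. Since $H^{-n}y\to p$, it contains $(p,y]$ for each $y\in T_P\smallsetminus\{p\}$.

We claim that if $T_P\cap gT_P$ contains a nondegenerate arc $J$, then $g\in P$. Shrink $J$ so that it lies in the axis of an element of $P$ and in the axis of an element of $gPg^{-1}$. Apply Lemma~\ref{l:expand}, using the notation \eqref{e:un}. The groups
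\[
\psi^n(P)=u_n^{-1}Pu_n\quad\text{and}\quad\psi^n(gPg^{-1})=\big(u_n^{-1}\theta^{qn}(g)\big)P\big(u_n^{-1}\theta^{qn}(g)\big)^{-1}
\]
carry lines that converge to $\mu$. By Lemma~\ref{l:cyclonormal}, $u_n^{-1}P=u_n^{-1}\theta^{qn}(g)P$ for large $n$. So $\theta^{qn}(g)\in P$, which proves the claim.

Let $Y$ be the closure of $T_P$ in $T$. By the claim, its stabiliser is $P$ and distinct translates of $Y$ share at most one point. By (E2), $Y$ contains a translate of $\varepsilon$, so by (E1) every arc is covered by finitely many translates of $Y$. These translates thus form a transverse covering. Its \emph{skeleton} is the bipartite graph whose vertices are the translates of $Y$ and the points lying in at least two of them, with edges given by incidence. The skeleton is a minimal simplicial $F$-tree \cite[Definition~4.8 and Lemma~4.9]{Gui}.

Suppose that some direction at $p$ misses $T_P$. Then $p$ lies in $Y$ and in another translate of $Y$, so $(p,Y)$ is an edge of the skeleton. Collapsing the other orbits of edges gives a nontrivial splitting over $P\cap\Stab(p)$ in which $P$ and $\Stab(p)$ are elliptic. A nontrivial edge group would be generated by a filling element, contradicting (T5). So the splitting is free, and both $P$ and $\Stab(p)$ lie in proper free factors. This contradicts admissibility.

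Therefore $T_P$ contains an initial open segment of every direction at $p$. The claim now gives $\Stab(p)\le P$. If $\xi$ is fixed and $Q(\xi)\in\partial T$, then $(p,Q(\xi))$ is an $H$-invariant ray with an initial segment in $T_P$, so it lies in $T_P$. Each of its points lies on an axis of an element of $P$. We thus find $X_n\in\partial P$ with $Q(X_n)\to Q(\xi)$, and so $\xi\in\partial P$.

It remains to show that $\theta$ is filling when $\Stab(p)=\<b\>$ with $b$ filling. Let $A$ be a nontrivial periodic free factor. If $A$ is cyclic, then a power of $\theta$ fixes it pointwise, so $A\le\<b\>$. If $A$ is not cyclic, then $b\in A$ by the above. In neither case can $A$ be proper.
\end{proof}

\begin{lemma}\label{l:attracting}
Let $T$ be admissible for $\theta$. If $X$ is an attracting fixed point of $\theta$ and is not an endpoint of the axis of a filling element, then $Q(X)\in\partial T$.
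\end{lemma}

\begin{proof}
By (T2), we may pass to a power that fixes $\Stab(p)$ pointwise and preserves each $\Stab(p)$-orbit of directions at $p$. The endpoints of elements hyperbolic in $T$ are dense in $\partial F$, so there is $Y$ with $\theta^n(Y)\to X$ and $Q(Y)\ne p$. Choose $c\in\Stab(p)$ so that $\theta'=\ad_c\theta$ preserves the direction containing $Q(Y)$. Then $(\theta')^n(Y)$ converges to a point $\xi$ with $Q(\xi)\in\partial T$.

If $c\ne1$, then $\xi\ne c^{\infty}$ because $Q(c^\infty)=p$. It follows that $\theta^n(Y)=c^{-n}(\theta')^n(Y)$ converges to $c^{-\infty}$, contrary to the hypothesis on $X$. Hence $c=1$ and $X=\xi$.
\end{proof}

\begin{proposition}\label{p:expanding}
Let $T$ be admissible for $\theta$, with centre $p$, and suppose that $\theta^{-1}$ also has an admissible tree $T^-$. If $\xi^+$ is fixed by $\theta$, $Q(\xi^+)\in\partial T$ and $Q(X)=p$, then $(X,\xi^+)\notin\cP$.
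\end{proposition}

\begin{proof}
Suppose that $(X,\xi^+)\in\cP$. By (D1), after passing to a power, $\theta^{-n}(X)$ converges to a fixed point $\xi^-$. We have $Q(\xi^-)=p$, so $\xi^-\ne\xi^+$, and $\ell=(\xi^-,\xi^+)$ lies in $\cP$. By Corollary~\ref{c:b}, $\xi^-$ is not an endpoint of the axis of a filling element. In particular $\xi^-\notin\partial\Fix(\theta)$, because $\Fix(\theta)\le\Stab(p)$. By Lemma~\ref{l:attracting}, $\xi^-$ is not attracting for $\theta$, so by (D2) it is attracting for $\theta^{-1}$. Applying Lemma~\ref{l:attracting} to $T^-$, we see that $\xi^-$ maps to an end of $T^-$.

Lemma~\ref{l:directions}, applied to $T$ and to $T^-$, shows that $\theta$ is filling and gives hypothesis (ii) of Theorem~\ref{t:criterion}.

For hypothesis (i), let $\rho$ be the eigenray ending at $Q(\xi^+)$. The image of $\xi^-$ differs from that of $\xi^+$, so we can choose a nondegenerate arc $J\subset\rho\smallsetminus\{p\}$ lying between them. Lemma~\ref{l:expand} gives $u$ and $q$ such that $u_n^{-1}\ell=\psi^n(\ell)$ converges to an irrational line. Let $x\in J$ be the centre of $\psi$. Then $u_nx=H^{qn}x$ tends to the end of $\rho$. If $Q(Z)\in T$, then $Q(u_nZ)$ stays at constant distance from $u_nx$, so $u_nZ\to\xi^+$. This holds for at least two points $Z$, and hence $u_n\to\xi^+$. So $\xi^+$ is self-similar for $\theta$. The same argument in $T^-$ shows that $\xi^-$ is self-similar for $\theta^{-1}$.

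Theorem~\ref{t:criterion} now gives $\ell\notin\cP$, a contradiction.
\end{proof}

\section{Orbits in $\AF$ of filling automorphisms}\label{s:orbits}

In this section $\Lambda<\Aut(F)$ is a nontrivial finitely generated free abelian group whose nontrivial elements are all filling. We freely replace $\Lambda$ by subgroups of finite index.

\subsection{An invariant tree}

A free factor system $\cF$ is \emph{sporadic} if it is the system of vertex groups of a one-edge free splitting. An outer automorphism preserving $\cF$ is \emph{fully irreducible relative to $\cF$} if no positive power preserves a larger proper free factor system. We quote the following results for non-sporadic $\cF$.
\begin{enumerate}[(R1)]
\item A finitely generated subgroup of $\Out(F)$ preserving $\cF$ either virtually preserves a larger proper free factor system, or contains an element that is fully irreducible relative to $\cF$ \cite{HM20}, \cite[Theorem~1]{GH22}.
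\item Such an element $\Phi$ acts with north--south dynamics on the compactified outer space relative to $\cF$; see \cite[Theorem~C]{Gup}, or \cite{LL03} if $\cF$ is empty. The attracting point is the limit tree $T$ of a train track map for $\Phi$ relative to $\cF$. It is very small with dense orbits, and $\Phi$ stretches it by a factor greater than $1$.
\item Each point stabiliser of $T$ is cyclic or conjugate into a factor of $\cF$. This holds because $T$ is arational \cite[Section~4]{GH22}, and an arational tree is either relatively free or of surface type \cite{Hor14}. See also \cite[Lemma~3.3 and the proof of Proposition~3.4]{AGH}.
\end{enumerate}

The tree in (R2) is expanding for every representative of $\Phi$. To see this, let $f\colon S_0\to S_0$ be the train track map, lifted to a simplicial $F$-tree. By construction of the limit \cite{BH,GJLL}, there is an equivariant surjection $\pi\colon S_0\to T$ with $\pi f=H\pi$ that is isometric on $f^k(e)$ for each edge $e$ and each $k\ge0$. Relative full irreducibility makes the transition matrix primitive. Choose $k$ so that $f^k(e)$ crosses every orbit of edges, and put $\varepsilon=\pi f^k(e)$. Every arc of $T$ lies in the image of a finite edge path, which gives (E1). It also follows that every nondegenerate arc contains the image of a nondegenerate piece of an edge. The iterates of this piece eventually contain a whole edge, and then a translate of $f^k(e)$ in their interior. This gives (E2).

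\begin{proposition}\label{p:cases}
After passing to a subgroup of finite index, one of the following holds.
\begin{enumerate}[(a)]
\item $\Lambda=\<\phi\>$, and $\phi$ acts as a hyperbolic isometry on the Bass--Serre tree $S$ of a one-edge free splitting.
\item $\Lambda$ acts by homotheties on a tree $T$ that is admissible for some $\phi\in\Lambda$, and it fixes the centre $p$. Every filling automorphism in the outer class of $\phi^{-1}$ has an admissible tree.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cF$ be maximal among the proper free factor systems, possibly empty, that are preserved by a subgroup of finite index in $\Lambda$. Pass to such a subgroup.

If $\cF$ is sporadic, then it determines a one-edge free splitting, and $\Lambda$ acts on the Bass--Serre tree. The vertex stabilisers are nontrivial proper free factors, so no filling automorphism fixes a vertex or inverts an edge. Thus $\Lambda$ acts freely. Being abelian, it is cyclic.

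Otherwise (R1) provides $\phi\in\Lambda$ whose outer class is fully irreducible relative to $\cF$. Since $\Lambda$ commutes with $\phi$, it preserves the attracting tree $T$ up to scale and fixes the centre $p$. The group $\Stab(p)$ is $\phi$-invariant, so it is trivial or lies in no proper free factor. By (R3), it is trivial or generated by a filling element. So $T$ is admissible. The same reasoning applies to the attracting tree of the inverse outer class and any filling representative.
\end{proof}

\begin{corollary}\label{c:fix}
The fixed subgroup of a filling automorphism is cyclic.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{p:cases} to the group it generates. In case (a), the fixed subgroup preserves a line in $S$ and acts on it with trivial edge stabilisers, so it is cyclic. In case (b) it lies in $\Stab(p)$.
\end{proof}

\subsection{Height functions}

In each case we define a homomorphism $\tau\colon\Lambda\to\R$ with $\tau(\phi)>0$, and a function $\hgt\colon\partial F\to[-\infty,\infty]$ such that
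\begin{equation}\label{e:shift}
\hgt(\chi X)=\hgt(X)+\tau(\chi)\qquad(\chi\in\Lambda).
\end{equation}

In case (a), each $X\in\partial F$ either is an end of $S$ or lies in the boundary of a unique vertex stabiliser. Each edge of $S$ thus divides $\partial F$ into two clopen sets. Identify the axis of $\phi$ with $\R$, so that $\phi$ translates in the positive direction. Let $\tau$ be the signed translation length, and let $\hgt(X)$ be the projection to the axis of the end or vertex given by $X$. If $\xi^\pm$ are the ends of the axis, then $\hgt(X_j)\to\pm\infty$ if and only if $X_j\to\xi^\pm$.

In case (b), let $e^{\tau(\chi)}$ be the ratio of the homothety representing $\chi$. The cyclic group $\Stab(p)$ permutes the directions at $p$ freely, with finitely many orbits. Pass to a subgroup of finite index, and a power of $\phi$, so that $\Lambda$ fixes $\Stab(p)$ pointwise and preserves each of these orbits. For a direction $d$ and $\chi\in\Lambda$, there is then a unique $c_d(\chi)\in\Stab(p)$ such that
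\[
\chi_d=\ad_{c_d(\chi)}\,\chi
\]
preserves $d$. The maps $\chi\mapsto c_d(\chi)$ and $\chi\mapsto\chi_d$ are homomorphisms, and they depend only on the orbit of $d$.

The tree $T$ is admissible for $\phi_d$, so $\phi_d$ is filling by Lemma~\ref{l:directions}. Let $\rho_d$ be its eigenray in $d$, and let $\xi_d\in\partial F$ be the preimage of the end of $\rho_d$. Each $\chi_d$ commutes with $\phi_d$ and so preserves $\rho_d$. The union $\mathcal R=\bigcup_d\rho_d$ is therefore invariant under both $\Lambda$ and $\Stab(p)$. Define
\[
\hgt(X)=\log\operatorname{length}\big([p,Q(X)]\cap\mathcal R\big).
\]
This function satisfies \eqref{e:shift} and is $\Stab(p)$-invariant. It equals $-\infty$ exactly on $Q^{-1}(p)$, and $+\infty$ exactly at the points $\xi_d$.

\begin{proposition}\label{p:height}
There is a constant $D$ such that, for every nontrivial proper free factor $A$, the function $\hgt$ is finite on $\partial A$ and varies by at most $D$ there.
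\end{proposition}

\begin{proof}
We claim that there is no sequence of lines $(X_j,Y_j)\in\cP$ with $\hgt(X_j)\to-\infty$ and $\hgt(Y_j)\to+\infty$. Infinite values are allowed here.

\smallskip\noindent\emph{Case (a).}
Such a sequence converges to $\ell=(\xi^-,\xi^+)$, so we must show that $\ell\notin\cP$. No proper free factor carries $\ell$. If $\ell$ is rational, it is therefore the axis of a filling element, and Corollary~\ref{c:b} applies.

Suppose that $\ell$ is irrational. We check the hypotheses of Theorem~\ref{t:criterion}. The orbit of each $X\ne\xi^\pm$ accumulates at both $\xi^+$ and $\xi^-$, which gives (ii).

For (i), let $e$ be an oriented edge on the axis of $\phi$. Choose $q\ge1$ and $u\in F$ with $\phi^q(e)=ue$, so that $\psi=\ad_u^{-1}\phi^q$ fixes $e$. By (D1), after replacing $\psi$ by a power, the sequences $\psi^n(\xi^+)$ and $\psi^n(\xi^-)$ converge. They stay on opposite sides of $e$, so $\psi^n(\ell)$ converges to a $\psi$-invariant line $\mu$ that crosses $e$.

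Suppose that $\mu$ is the axis of an element $c$. Then $c$ is hyperbolic in $S$ and fixed by $\psi$. As $\psi$ fixes $e$, it fixes every edge of the axis of $c$ in $S$. Each of these edges is crossed by $\psi^n(\ell)$ for large $n$, and hence by $\ell$. This forces $\ell=\mu$, whereas $\ell$ is irrational. So $\mu$ is irrational.

Finally, $u_ne=\phi^{qn}(e)$. Thus $u_nZ\to\xi^+$ for every $Z$ in the boundary of the stabiliser of an endpoint of $e$. There are at least two such $Z$, so $u_n\to\xi^+$. Hence $\xi^+$ is self-similar for $\phi$. Symmetrically, $\xi^-$ is self-similar for $\phi^{-1}$, and we conclude that $\ell\notin\cP$.

\smallskip\noindent\emph{Case (b).}
Translate the lines by elements of $\Stab(p)$ and pass to a subsequence, so that all the $Q(Y_j)$ lie in one direction $d$ and $X_j$ converges to a point $X$. Then $Y_j\to\xi_d$. Each point with $\hgt>-\infty$ has a neighbourhood on which $\hgt$ is bounded below, namely the preimage of a direction based at a point of $\mathcal R\smallsetminus\{p\}$. So $Q(X)=p$, and $(X,\xi_d)\in\cP$. This contradicts Proposition~\ref{p:expanding} for $\theta=\phi_d$.

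\smallskip
The claim is proved. Translating by powers of $\phi$ and using \eqref{e:shift}, we obtain $D$ such that on each $\partial A$ the height either is finite and varies by at most $D$, or is constant and infinite. We exclude the second possibility. In case (a), each infinite value is taken only once. In case (b), the value $+\infty$ would put the fixed point $\xi_d$ of the filling automorphism $\phi_d$ in $\partial A$. The value $-\infty$ would give $Q(a^\infty)=p$ for every nontrivial $a\in A$. Then $a$ would fix $p$, and so would be filling.
\end{proof}

\begin{corollary}\label{c:lower}
For each vertex $A$ of $\AF$ there are $c,c'>0$ such that $d(A,\chi A)\ge c|\tau(\chi)|-c'$ for all $\chi\in\Lambda$.
\end{corollary}

\begin{proof}
Define the height of a vertex $A$ to be the height of a chosen point of $\partial A$. By \eqref{e:shift} and Proposition~\ref{p:height}, $\hgt(\chi A)$ is within $D$ of $\hgt(A)+\tau(\chi)$. It suffices to show that height is Lipschitz on $\AF$. If $N\ge3$ and $A<A'$, then $\partial A\subset\partial A'$, so the two heights differ by at most $D$.

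Let $N=2$. In case (a) we argue as in \cite[Section~3]{BBW}. The axis or fixed point in $S$ of a primitive element projects to an interval of length at most $D$ on the axis of $\phi$. If $\{a,a'\}$ is a basis, then the axes or fixed points of $a$ and $a'$ either meet, or both meet the axis of the primitive element $aa'$ \cite{CM}. So adjacent vertices have heights within $3D$ of each other.

In case (b) with $N=2$ we prove the inequality directly. The system $\cF$ is empty, so $\phi$ is loxodromic on the Farey graph $\mathcal{OF}_2$. The image of $\Lambda$ in $\mathrm{GL}(2,\Z)$ is virtually generated by that of $\phi$, and $\tau$ factors through this image. The inequality therefore holds in $\mathcal{OF}_2$, and hence in $\mathcal{AF}_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cyclic}]
A filling automorphism has infinite order, and its nontrivial powers are filling. Apply Corollary~\ref{c:lower} to a subgroup of finite index in the group it generates. Since $\tau\ne0$, distances along an orbit grow linearly.
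\end{proof}

\section{Classifying equivariant quasi-flats}\label{s:flats}

We keep the notation of Section~\ref{s:orbits}. The discreteness in the next lemma is a known property of stabilisers of arational trees (see \cite[Section~6]{GH22}), but a direct proof is short.

\begin{lemma}\label{l:structure}
In case (b), the group $\tau(\Lambda)$ is infinite cyclic, and $\ker\tau$ embeds in $\Stab(p)$.
\end{lemma}

\begin{proof}
Fix a direction $d$ and parametrise $\rho_d$ by distance from $p$. By (E2), the ray $\rho_d\smallsetminus\{p\}$ contains two disjoint translates $J$ and $gJ$ of $\varepsilon$. The element $g$ acts on $J$ by $t\mapsto\eta t+a$, where $\eta=\pm1$ and $a\ne0$. If $\chi\in\Lambda$ has ratio $\lambda=e^{\tau(\chi)}$, then $\chi_d(g)$ acts on $\lambda J$ by $t\mapsto\eta t+\lambda a$. So when $\lambda$ is close to $1$, the element $g^{-1}\chi_d(g)$ acts on the middle third of $J$ by
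\[
t\longmapsto t+\eta(\lambda-1)a .
\]

Suppose that there were ratios $\lambda_j\to1$ with $\lambda_j\ne1$. We would obtain hyperbolic elements $g_j\in F$ that translate along a common arc, with translation lengths tending to $0$. For large $i$ and $j$, the commutator $[g_i,g_j]$ fixes a nondegenerate arc and so is trivial. These $g_j$ then lie in one cyclic subgroup, where positive translation lengths are bounded below. This contradiction shows that $\tau(\Lambda)$ is discrete.

We now show that $c_d$ is injective on $\ker\tau$. Suppose that $\chi\ne1$, $\tau(\chi)=0$ and $\chi_d=\chi$. Then $g^{-1}\chi(g)$ fixes an arc, so $g\in\Fix(\chi)$. This subgroup is cyclic by Corollary~\ref{c:fix}, and $\phi_d$ preserves it. So $\phi_d^2$ fixes $g$, and $g$ fixes $p$. But $J$ and $gJ$ lie at different distances from $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:abelian}]
If an element of infinite order is not filling, then it has a finite orbit, so $\Lambda$ does not have undistorted orbits.

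Conversely, suppose that all elements of infinite order are filling. We may pass to a torsion-free subgroup of finite index. If its rank is at most $1$, then Theorem~\ref{t:cyclic} applies. If its rank is at least $2$, we are in case (b) of Proposition~\ref{p:cases}. Lemma~\ref{l:structure} shows that the rank is exactly $2$ and that $\Stab(p)$ is nontrivial. Its generator is a filling element fixed by a subgroup of finite index in $\Lambda$.

Passing to finite index once more, write $\Lambda=\<\phi\>\times\<\chi\>$ with $\tau(\chi)=0$. Fix a vertex $A$ and put $\Delta=d(A,\phi^m\chi^kA)$. Corollary~\ref{c:lower} bounds $|m|$ by a linear function of $\Delta$. Theorem~\ref{t:cyclic}, applied to $\chi$, bounds $|k|$ by a linear function of $d(A,\chi^kA)$, and
\[
d(A,\chi^kA)\le\Delta+|m|\,d(A,\phi A).
\]
So $|m|+|k|$ is bounded by a linear function of $\Delta$. The opposite inequality is automatic.
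\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rank}]
Let $\Lambda$ be finitely generated and abelian. By Theorem~\ref{t:cyclic}, its non-filling elements are exactly those with bounded orbits. They form a subgroup $\Lambda_0$, which has bounded orbits because it is finitely generated and abelian. This subgroup is closed under taking roots, so $\Lambda=\Lambda_0\times\Lambda_1$ with $\Lambda_1$ free abelian. Each orbit of $\Lambda$ is at finite Hausdorff distance from an orbit of $\Lambda_1$, and Theorem~\ref{t:abelian} applies to $\Lambda_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:partial}]
The diffeomorphism preserves two transverse minimal measured laminations that fill $\Sigma_0$. Regard them as laminations of $\Sigma$, and let $T$ be the $F$-tree dual to the one for which $\phi$ stretches the dual tree. It has dense orbits and trivial arc stabilisers.

Let $\varepsilon\subset T$ be the image of a short leaf segment of the other lamination. By minimality of the first lamination, every compact transversal can be cut into finitely many pieces that slide along leaves into this segment. This is (E1). Every nondegenerate arc of $T$ contains the image of a nondegenerate leaf segment of the second lamination. The iterates of this segment become arbitrarily long, so by minimality they run parallel to the chosen short segment. This is (E2).

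The centre of $\phi$ is the point of $T$ given by the complementary region containing the boundary line through the basepoint. Its stabiliser is $\<b\>$, and $b$ is filling. Hence $T$ is admissible for $\phi^m\ad_b^k$ whenever $m>0$, and these automorphisms are filling by Lemma~\ref{l:directions}. So are their inverses. For $k\ne0$, a nontrivial free factor preserved by $\ad_b^k$ contains $b$, so $\ad_b^k$ is filling too. Thus $\<\phi,\ad_b\>\cong\Z^2$, and Theorem~\ref{t:abelian} applies.
\end{proof}

\begin{remark}
If $\Sigma_0$ has a boundary curve other than $\partial\Sigma$, then a power of $\phi$ preserves its conjugacy class up to inversion. By (T5) the curve lies in a proper free factor. So $\<\phi,\ad_b\>$ has a finite orbit in $\OF$, as asserted in the introduction.
\end{remark}

\section{Problem list}\label{s:problems}

Corollary~\ref{c:rank} settles only the equivariant form of Question~3 in \cite{BBW}. Our height functions are attached to group elements, and they say nothing about the general form of that question.

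\begin{question}[\cite{BBW}]
Does $\Z^3$ admit a non-equivariant quasi-isometric embedding in $\AF$?
\end{question}

It is natural to ask whether the alternative in Theorem~\ref{t:cyclic} holds for larger groups, as its counterpart for $\OF$ does by (R1).

\begin{question}
Does every subgroup of $\Aut(F_N)$ without a finite orbit in $\AF$ contain a filling automorphism?
\end{question}

The questions in \cite{BBW} about relative hyperbolicity and about the co-surface graph also remain open here. Corollary~\ref{c:partial} adds to the quasi-flats that any peripheral structure on $\AF$ would have to contain.

\begin{question}
Is $\AF$ hyperbolic relative to a family of orbits of stabilisers of filling elements of $F_N$?
\end{question}

\begin{thebibliography}{GJLL98}

\bibitem[AGH23]{AGH} N.~Andrew, Y.~Guerch and S.~Hughes, \emph{Automorphisms of relatively hyperbolic groups and the Farrell--Jones Conjecture}, arXiv:2311.14036.

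\bibitem[BBW23]{BBW} M.~Bestvina, M.~R.~Bridson and R.~D.~Wade, \emph{On the geometry of the free factor graph for $\Aut(F_N)$}, Groups Geom. Dyn.; arXiv:2312.03535.

\bibitem[BF14]{BF} M.~Bestvina and M.~Feighn, \emph{Hyperbolicity of the complex of free factors}, Adv. Math. 256 (2014).

\bibitem[BFu02]{BFu} M.~Bestvina and K.~Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002).

\bibitem[BH92]{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992).

\bibitem[Bow98]{Bow} B.~H.~Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998).

\bibitem[CHL07]{CHL} T.~Coulbois, A.~Hilion and M.~Lustig, \emph{Non-unique ergodicity, observers' topology and the dual algebraic lamination for $\R$-trees}, Illinois J. Math. 51 (2007).

\bibitem[CL95]{CL} M.~M.~Cohen and M.~Lustig, \emph{Very small group actions on $\R$-trees and Dehn twist automorphisms}, Topology 34 (1995).

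\bibitem[CM87]{CM} M.~Culler and J.~W.~Morgan, \emph{Group actions on $\R$-trees}, Proc. London Math. Soc. 55 (1987).

\bibitem[GH22]{GH22} V.~Guirardel and C.~Horbez, \emph{Boundaries of relative factor graphs and subgroup classification for automorphisms of free products}, Geom. Topol. 26 (2022).

\bibitem[GJLL98]{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. 93 (1998).

\bibitem[GL95]{GL} D.~Gaboriau and G.~Levitt, \emph{The rank of actions on $\R$-trees}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).

\bibitem[Gui04]{Gui} V.~Guirardel, \emph{Limit groups and groups acting freely on $\R^n$-trees}, Geom. Topol. 8 (2004).

\bibitem[Gup18]{Gup} R.~Gupta, \emph{Loxodromic elements for the relative free factor complex}, Geom. Dedicata 196 (2018).

\bibitem[Ham21]{Ham} U.~Hamenst\"adt, \emph{Spotted disk and sphere graphs I}, arXiv:2106.05663.

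\bibitem[HM19]{HM19} M.~Handel and L.~Mosher, \emph{The free splitting complex of a free group, II: Loxodromic outer automorphisms}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[HM20]{HM20} M.~Handel and L.~Mosher, \emph{Subgroup decomposition in $\Out(F_n)$}, Mem. Amer. Math. Soc. 264 (2020).

\bibitem[Hor14]{Hor14} C.~Horbez, \emph{The Tits alternative for the automorphism group of a free product}, arXiv:1408.0546.

\bibitem[Hor17]{Hor17} C.~Horbez, \emph{The boundary of the outer space of a free product}, Israel J. Math. 221 (2017).

\bibitem[HV98]{HV} A.~Hatcher and K.~Vogtmann, \emph{The complex of free factors of a free group}, Quart. J. Math. 49 (1998).

\bibitem[Lev94]{Lev} G.~Levitt, \emph{Graphs of actions on $\R$-trees}, Comment. Math. Helv. 69 (1994).

\bibitem[LL03]{LL03} G.~Levitt and M.~Lustig, \emph{Irreducible automorphisms of $F_n$ have north--south dynamics on compactified outer space}, J. Inst. Math. Jussieu 2 (2003).

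\bibitem[LL08]{LL08} G.~Levitt and M.~Lustig, \emph{Automorphisms of free groups have asymptotically periodic dynamics}, J. Reine Angew. Math. 619 (2008).

\bibitem[Sta83]{Sta} J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).

\bibitem[Tak51]{Tak} M.~Takahasi, \emph{Note on chain conditions in free groups}, Osaka Math. J. 3 (1951).

\end{thebibliography}

\end{document}
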